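\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\J}{\mathcal{J}_1(\mathcal{H})}
\newcommand{\Jsa}{\mathcal{J}_1^{\mathrm{sa}}(\mathcal{H})}

\begin{document}

\title[Wave operators for Lindbladians]{A short proof of asymptotic completeness for Lindblad master equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Falconi, Faupin, Fr\"ohlich and Schubnel on the existence and completeness of wave operators for Lindbladians. Positivity and conservation of the trace show that the distance between the Lindblad evolution and the free evolution of a pure state is at most four times the distance between two vectors in Hilbert space. All parts of the theorem follow, under weaker hypotheses, from Cauchy's criterion and a Neumann series. As a complement, we determine the optimal thresholds for the Kato smoothness constant.
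\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

We consider a quantum particle that collides with a localized target whose degrees of freedom are not observed. In the Markovian approximation, its state obeys a Lindblad master equation. Scattering theory asks whether this state evolves freely long before and long after the collision, and whether it is determined by its free asymptotics. Falconi, Faupin, Fr\"ohlich and Schubnel \cite[Theorem 1.5]{FFFS} answered both questions for interactions that are smooth in the sense of Kato and not too strong. Our purpose is to prove their theorem by a simpler method.

In this section we fix the notation, state the results and relate them to earlier work.

\subsection{Lindblad operators and their semigroups}

Let $\cH$ be a complex separable Hilbert space, $\J$ the space of trace-class operators with norm $\|\cdot\|_1$, and $\Jsa$ the real Banach space of its self-adjoint elements. A density matrix is a positive operator of trace $1$. For any $u\in\cH$ we write $P_u:=|u\rangle\langle u|$. Every $\rho\in\Jsa$ has a spectral decomposition
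\begin{equation}\label{eq:spec}
\rho=\sum_k\lambda_kP_{u_k},\qquad \|u_k\|=1,\qquad \sum_k|\lambda_k|=\|\rho\|_1 .
\end{equation}

Given a self-adjoint operator $H_0$ and a bounded operator $C$ on $\cH$, we set
\[
\cL_0:=[H_0,\,\cdot\,],\qquad
\cL:=\cL_0-\frac i2\{C^*C,\,\cdot\,\}+iC\,\cdot\,C^*,\qquad
H:=H_0-\frac i2C^*C .
\]
We use three evolutions on $\J$:
\[
U_t\rho:=e^{-itH_0}\rho\,e^{itH_0},\qquad
S_t\rho:=e^{-itH}\rho\,e^{itH^*},\qquad
T_t\rho:=e^{-it\cL}\rho .
\]
As usual, $-i\cL_0$ is understood as the generator of $U_t$, and $\cL$ has the same domain as $\cL_0$. The following facts are textbook material \cite{DaviesBook}. Their proof is recalled in Appendix \ref{app}.

\begin{lemma}\label{lm:basic}
For $t\ge0$, the map $T_t$ preserves positivity and the trace. Its norm is at most $1$ on $\Jsa$ and at most $2$ on $\J$. Moreover,
\begin{equation}\label{eq:duhamel}
T_t\rho=S_t\rho+\int_0^tS_{t-s}\big(C(T_s\rho)C^*\big)\,ds .
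\end{equation}
In particular, $T_t\rho\ge S_t\rho$ if $\rho\ge0$.
\end{lemma}

\subsection{Wave operators and completeness}\label{sec:wave}

The wave operators are the strong limits
\[
\Omega^+\equiv\Omega^+(\cL,\cL_0):=\slim_{t\to+\infty}T_tU_{-t},\qquad
\Omega^-\equiv\Omega^-(\cL_0,\cL):=\slim_{t\to+\infty}U_{-t}T_t .
\]
We call them \emph{complete} if both exist on $\J$ and are invertible in $\mathcal B(\J)$.

If $\Omega^+$ exists, letting $t\to\infty$ in $T_s(T_tU_{-t})=(T_{t+s}U_{-t-s})U_s$ gives $T_s\Omega^+=\Omega^+U_s$. If $\Omega^+$ is also invertible, then $T_s=\Omega^+U_s(\Omega^+)^{-1}$ for all $s\geq0$. Hence the generators are similar, with equality of domains:
\begin{equation}\label{eq:similar}
\cL=\Omega^+\cL_0(\Omega^+)^{-1}.
\end{equation}
In \cite[Section 1.2]{FFFS}, completeness is defined for $\cL_0$ without eigenvalues, by asking that $\Omega^-$ be onto and that $\Omega^+$ map onto a complement of the closed span of the eigenvectors of $\cL$. Our notion implies that one, since by \eqref{eq:similar} the operator $\cL$ then has no eigenvectors.

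\subsection{Statement of the main result}

The two hypotheses below are those of \cite{FFFS}.

\begin{assumption}\label{A}
For all $u$ in some dense subset of $\cH$, $\int_{\mathbb R}\|C^*Ce^{-itH_0}u\|\,dt<\infty$.
\end{assumption}

\begin{assumption}\label{B}
There is a constant $c_0>0$ such that
\[
\int_{\mathbb R}\|Ce^{-itH_0}u\|^2\,dt\le c_0^2\|u\|^2,\qquad u\in\cH .
\]
\end{assumption}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item If Assumption \ref{A} or Assumption \ref{B} holds, then $\Omega^+$ exists on $\J$.
\item If Assumption \ref{B} holds with $c_0<2$, then $\Omega^-$ exists on $\J$.
\item If Assumption \ref{B} holds with $c_0<1/\sqrt2$, then $\Omega^+$ and $\Omega^-$ are complete, and $\cL$ is similar to $\cL_0$. Moreover, $\Omega^\pm-\mathrm{Id}$ has norm at most $2c_0^2$ on $\Jsa$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 1.5]{FFFS}. There, part (1) is proven under Assumption \ref{A} or under Assumption \ref{B} with $c_0<2$, part (2) is the same, and completeness is proven for $c_0<2-\sqrt2\approx0.586$, whereas $1/\sqrt2\approx0.707$.
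\end{remark}

\subsection{Optimal constants}

The next result is a complement. It plays no role in the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:sharp}
The wave operators are complete if Assumption \ref{B} holds with $c_0<2\sqrt2-2\approx0.828$. Neither this constant nor the constant $2$ in Theorem \ref{thm:main}(2) can be replaced by a larger one.
\end{theorem}

We make no claim about the two endpoints.

\subsection{Comparison with the literature and organization of the paper}

Scattering for quantum dynamical semigroups goes back to Davies \cite{Davies}, Alicki \cite{Alicki}, and Alicki and Frigerio \cite{AF}. The closest work to ours is \cite{FFFS}, which contains the only earlier proof of the theorem that we know of. Faupin and Fr\"ohlich \cite{FF} later treated large dissipative perturbations on Hilbert space under additional spectral hypotheses. To pass to Lindbladians, they rely on \cite{Davies,FFFS}. The modified wave operators describing particle capture in these papers are not considered here.

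The proof in \cite{FFFS} begins by constructing and inverting four wave operators for the pair $(H,H_0)$. These are lifted to $\J$, and $T_t$ is compared with $U_t$ through $S_t$. Completeness is obtained by estimating a Dyson series for negative times and constructing the inverses as further wave operators. Our proof of Theorem \ref{thm:main} needs no auxiliary wave operator, no estimate of a Dyson series and no interacting dynamics at negative times. These steps are replaced by one bound on $T_t-U_t$, Lemma \ref{lm:key}.

Several ingredients are borrowed. The splitting \eqref{eq:duhamel} is classical \cite{DaviesBook}. The idea of deducing the existence of $\Omega^-$ from the integrability of $\tr(C(T_t\rho)C^*)$ is taken from \cite[Section 3.2]{FFFS}, which follows \cite[Theorem 4]{Davies}. Inequality \eqref{eq:kato} is the usual Cauchy--Schwarz argument for Kato-smooth operators \cite{Kato}, as in the proof of \cite[Theorem 2.6]{FFFS}. Lemma \ref{lm:key} is close in spirit to the gentle measurement lemma \cite{Winter}.

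Section \ref{sec:hilbert} contains two estimates on Hilbert space. Theorem \ref{thm:main} is proven in Section \ref{sec:lindblad}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\section{Estimates for dissipative perturbations of self-adjoint operators}\label{sec:hilbert}

For $u\in\cH$ and $t\ge0$, we set
\[
\delta_t(u):=\|e^{-itH}u-e^{-itH_0}u\|,\qquad p_t(u):=\|u\|^2-\|e^{-itH}u\|^2 .
\]

\begin{lemma}\label{lm:hilbert}
For all $u\in\cH$ and $t\ge0$,
\begin{align}
p_t(u)&=\int_0^t\|Ce^{-isH}u\|^2\,ds, \label{eq:loss}\\
4\,\delta_t(u)^2&\le\int_0^t\|Ce^{-isH_0}u\|^2\,ds. \label{eq:free}
\end{align}
In particular, $e^{-itH}$ is a contraction. If Assumption \ref{B} holds, then also
\begin{equation}\label{eq:kato}
4\,\delta_t(u)^2\le c_0^2\,p_t(u).
\end{equation}
\end{lemma}

\begin{proof}
All terms are continuous in $u$, so we may take $u$ in the domain of $H_0$. Let $v_s=e^{-isH}u$ and $w_s=e^{-isH_0}u$. Then $\partial_s\|v_s\|^2=-\|Cv_s\|^2$ and
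\[
\partial_s\|v_s-w_s\|^2=\mathrm{Re}\langle Cw_s,Cv_s\rangle-\|Cv_s\|^2\le\tfrac14\|Cw_s\|^2 .
\]
Integration gives \eqref{eq:loss} and \eqref{eq:free}. Next, Duhamel's formula reads
\begin{equation}\label{eq:duhamelH}
v_t-w_t=-\frac12\int_0^te^{-i(t-s)H_0}C^*Cv_s\,ds .
\end{equation}
For every unit vector $y$, the Cauchy--Schwarz inequality, Assumption \ref{B} and \eqref{eq:loss} yield
\[
2|\langle y,v_t-w_t\rangle|\le\int_0^t\|Ce^{i(t-s)H_0}y\|\,\|Cv_s\|\,ds\le c_0\,p_t(u)^{1/2}.
\]
This proves \eqref{eq:kato}.
\end{proof}

\section{Scattering theory for Lindblad operators}\label{sec:lindblad}

The whole proof rests on one observation. If $e^{-itH}u$ is close to a unit vector, then $S_tP_u$ carries almost all the trace of $T_tP_u$. The remainder is positive, so it is small in trace norm.

\begin{lemma}\label{lm:key}
If $\|u\|=1$ and $t\ge0$, then
\[
p_t(u)\le2\,\delta_t(u)\qquad\text{and}\qquad\|(T_t-U_t)P_u\|_1\le4\,\delta_t(u).
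\]
\end{lemma}

\begin{proof}
Let $v=e^{-itH}u$ and $w=e^{-itH_0}u$, so that $S_tP_u=P_v$ and $U_tP_u=P_w$. Since $P_w-P_v=|w-v\rangle\langle w|+|v\rangle\langle w-v|$ and $\|v\|\le\|w\|=1$,
\[
p_t(u)=\tr(P_w-P_v)\le\|P_w-P_v\|_1\le2\,\delta_t(u).
\]
By Lemma \ref{lm:basic}, the operator $T_tP_u-P_v$ is positive and has trace $p_t(u)$. Its trace norm is therefore $p_t(u)\le2\,\delta_t(u)$, and the triangle inequality concludes the proof.
\end{proof}

\subsection{Existence of $\Omega^+(\cL,\cL_0)$}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Since $\|Cy\|^2\le\|y\|\,\|C^*Cy\|$, either assumption implies that
\[
\int_0^\infty\|Ce^{isH_0}u\|^2\,ds<\infty
\]
for a dense set of vectors $u$. Take such a $u$, normalized to $\|u\|=1$, and let $t,r\ge0$. We have
\[
T_{t+r}U_{-t-r}-T_tU_{-t}=T_t(T_r-U_r)U_{-t-r},
\]
and $T_t$ is a contraction on $\Jsa$. Lemma \ref{lm:key} and \eqref{eq:free} thus give
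\[
\|T_{t+r}U_{-t-r}P_u-T_tU_{-t}P_u\|_1\le4\,\delta_r\big(e^{i(t+r)H_0}u\big)\le2\Big(\int_t^\infty\|Ce^{isH_0}u\|^2\,ds\Big)^{1/2}.
\]
By Cauchy's criterion, $T_tU_{-t}P_u$ converges as $t\to\infty$. These $P_u$ span a dense subspace of $\J$ and $\|T_tU_{-t}\|\le2$, so the limit exists on all of $\J$.
\end{proof}

\subsection{Existence of $\Omega^-(\cL_0,\cL)$}\label{sec:minus}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By \eqref{eq:kato}, $\delta_t(u)\le\frac12c_0\|u\|$. Since $c_0<2$, it follows that
\begin{equation}\label{eq:m}
\|e^{-itH}u\|^2\ge m\|u\|^2,\qquad u\in\cH,\quad t\ge0,
\end{equation}
with $m=(1-c_0/2)^2>0$. This is the only use of the condition $c_0<2$. By \eqref{eq:spec}, we get $m\tr\sigma\le\tr S_t\sigma\le\tr\sigma$ for all positive $\sigma\in\J$. Taking the trace in \eqref{eq:duhamel}, we obtain, for every density matrix $\sigma$ and every $r\ge0$,
\begin{equation}\label{eq:rate}
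m\int_0^r\tr\big(C(T_s\sigma)C^*\big)\,ds\;\le\;1-\tr S_r\sigma\;\le\;\int_0^r\tr\big(C(T_s\sigma)C^*\big)\,ds .
\end{equation}
Writing $\sigma=\sum_k\lambda_kP_{u_k}$ and using Lemma \ref{lm:key}, \eqref{eq:kato} and the concavity of the square root, we also have
\begin{equation}\label{eq:mixed}
\|(T_r-U_r)\sigma\|_1\le2c_0\sum_k\lambda_k\,p_r(u_k)^{1/2}\le2c_0\,(1-\tr S_r\sigma)^{1/2}.
\end{equation}

Now fix a density matrix $\rho$ and set $j(s):=\tr(C(T_s\rho)C^*)\ge0$. The first inequality in \eqref{eq:rate}, with $\sigma=\rho$, shows that $\int_0^\infty j(s)\,ds\le1/m$. The second one and \eqref{eq:mixed}, with $\sigma=T_t\rho$, show that
\[
\|U_{-t-r}T_{t+r}\rho-U_{-t}T_t\rho\|_1=\|(T_r-U_r)T_t\rho\|_1\le2c_0\Big(\int_t^\infty j(s)\,ds\Big)^{1/2}.
\]
Hence $U_{-t}T_t\rho$ converges as $t\to\infty$. Every element of $\J$ is a linear combination of four density matrices, so $\Omega^-$ exists on $\J$.
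\end{proof}

\subsection{Asymptotic completeness}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
For a unit vector $u$, inequality \eqref{eq:kato} and Lemma \ref{lm:key} give $4\delta_t(u)^2\le c_0^2\,p_t(u)\le2c_0^2\,\delta_t(u)$. Therefore
\[
\|(T_t-U_t)P_u\|_1\le4\,\delta_t(u)\le2c_0^2 .
\]
By \eqref{eq:spec}, $T_t-U_t$ has norm at most $2c_0^2$ on $\Jsa$. Since $U_{-t}$ is an isometry, the same bound holds for $T_tU_{-t}-\mathrm{Id}$ and $U_{-t}T_t-\mathrm{Id}$, and hence for their strong limits $\Omega^\pm-\mathrm{Id}$.

As $2c_0^2<1$, a Neumann series inverts $\Omega^\pm$ on $\Jsa$. By complex linearity, $\Omega^\pm$ has a bounded inverse on $\J=\Jsa\oplus i\Jsa$. Similarity is \eqref{eq:similar}.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Optimal constants and a concrete example}\label{sec:sharp}

This section is devoted to Theorem \ref{thm:sharp}.

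\subsection{Completeness for $c_0<2\sqrt2-2$}

The following criterion is stated in \cite[Remark 1.6]{FFFS}, in terms of $\tilde c_0=(1-m)^{1/2}$. Positivity gives it a short proof as well.

\begin{proposition}\label{prop:m}
Suppose that Assumption \ref{B} holds and that \eqref{eq:m} holds for some $m>0$. Then $\Omega^\pm$ exist. If $m>1/2$, they are complete.
\end{proposition}

\begin{proof}
The existence proofs of Section \ref{sec:lindblad} use only these hypotheses. Let $W_t^+=e^{-itH}e^{itH_0}$ and $W_t^-=e^{itH_0}e^{-itH}$. Then
\[
\|W^+_{t+r}u-W^+_tu\|\le\delta_r\big(e^{i(t+r)H_0}u\big),\qquad
\|W^-_{t+r}u-W^-_tu\|=\delta_r\big(e^{-itH}u\big).
\]
By Lemma \ref{lm:hilbert}, both tend to $0$ as $t\to\infty$, uniformly in $r\ge0$. So $W_t^\pm$ has a strong limit $W^\pm$. Replacing $H_0$ by $-H_0$ preserves Assumption \ref{B} and turns $W_t^\pm$ into $(W_t^\mp)^*$, so the adjoints converge strongly too. By \eqref{eq:m}, the invertible operators $W_t^\pm$, and hence their adjoints, are bounded below by $\sqrt m$. The same is then true of $W^\pm$ and $(W^\pm)^*$. Thus $W^\pm$ is invertible, and the map $A^\pm\rho:=W^\pm\rho\,(W^\pm)^*$ has an inverse of norm at most $1/m$.

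For a unit vector $u$, the operator $(T_t-S_t)P_u$ is positive with trace at most $1-m$. So $T_t-S_t$ has norm at most $1-m$ on $\Jsa$. Since $A^+$ and $A^-$ are the strong limits of $S_tU_{-t}$ and $U_{-t}S_t$, the same bound holds for $\Omega^\pm-A^\pm$. If $1-m<m$, a Neumann series inverts $\Omega^\pm$ on $\Jsa$, and hence on $\J$.
\end{proof}

Suppose that $c_0<2$ and $\|u\|=1$, and write $\delta=\delta_t(u)<1$. Since $\|e^{-itH}u\|\ge1-\delta$, inequality \eqref{eq:kato} gives $4\delta^2\le c_0^2\,\delta(2-\delta)$, that is, $\delta\le2c_0^2/(4+c_0^2)$. Hence \eqref{eq:m} holds with
\[
m=\Big(\frac{4-c_0^2}{4+c_0^2}\Big)^2 .
\]
This exceeds $1/2$ when $c_0<2\sqrt2-2$, which proves the first assertion of Theorem \ref{thm:sharp}.

\subsection{Choice of a model}

Let $\cH=L^2(\mathbb R)$ and $H_0=-i\,d/dx$, so that $(e^{-itH_0}u)(x)=u(x-t)$. For $c>0$ and a unit vector $\varphi$, set
\[
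b(x):=c\,e^{-x}\mathbf 1_{x>0},\qquad C:=|\varphi\rangle\langle b| .
\]
Since $\|b\|_{L^1}=c$, Young's convolution inequality shows that Assumption \ref{B} holds with $c_0=c$. The operator $H=H_0-\frac i2|b\rangle\langle b|$ does not depend on $\varphi$, which we remain free to choose.

\subsection{Failure of existence for $c>2$}

Let $\kappa=c^2/4-1>0$. Define $\psi(x)=e^{\kappa x}$ for $x<0$ and $\psi(x)=e^{-x}$ for $x\ge0$. Then $\psi\in H^1(\mathbb R)$, $\langle b,\psi\rangle=c/2$ and $H\psi=-i\kappa\psi$.

Choose $\varphi=\psi/\|\psi\|$. Then $S_tP_\varphi=e^{-2\kappa t}P_\varphi$, and $C\rho\,C^*$ is a multiple of $P_\varphi$ for every $\rho$. By \eqref{eq:duhamel}, $T_tP_\varphi$ is a multiple of $P_\varphi$, and it equals $P_\varphi$ because the trace is conserved. So $U_{-t}T_tP_\varphi=P_{\varphi(\cdot+t)}$ has trace $1$ and tends to $0$ in the weak operator topology. It has no limit in $\J$, and $\Omega^-$ does not exist on $\J$.

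\subsection{Failure of completeness for $2\sqrt2-2<c<2$}

We first find a vector that loses more than half of its squared norm. Let $a=1+c^2/4$ and $0<\varepsilon<1$. Consider the unit vector $u(x)=\sqrt{2\varepsilon}\,e^{\varepsilon x}\mathbf 1_{x<0}$, and put $g(t)=\langle b,e^{-itH}u\rangle$. Since $\langle b,e^{-itH_0}b\rangle=\frac12c^2e^{-t}$ for $t\ge0$, formula \eqref{eq:duhamelH} gives
\[
g(t)=\int_0^te^{-(t-s)}\Big(c\sqrt{2\varepsilon}\,e^{-\varepsilon s}-\frac{c^2}4g(s)\Big)\,ds .
\]
Thus $g'+ag=c\sqrt{2\varepsilon}\,e^{-\varepsilon t}$ and $g(0)=0$, whence
\[
g(t)=c\sqrt{2\varepsilon}\;\frac{e^{-\varepsilon t}-e^{-at}}{a-\varepsilon},\qquad
\int_0^\infty|g(t)|^2\,dt=\frac{c^2}{a(a+\varepsilon)} .
\]
In our range of $c$ we have $c^2/a^2>1/2$. By \eqref{eq:loss}, we can fix $\varepsilon$ and $\tau>0$ such that $\|e^{-i\tau H}u\|^2<1/2$.

Choose $\varphi=e^{-i\tau H}u/\|e^{-i\tau H}u\|$ and write $\varphi_s=e^{isH}\varphi$. By \eqref{eq:m}, $\|\varphi_s\|$ is bounded for $s\ge0$. Applying \eqref{eq:loss} to $\varphi_t$ gives
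\[
\int_0^t|\langle b,\varphi_s\rangle|^2\,ds=\|\varphi_t\|^2-1,
\]
which is bounded in $t\ge0$ and exceeds $1$ at $t=\tau$. By the intermediate value theorem, there is $z>0$ such that the trace-class operator
\[
R:=\int_0^\infty e^{-zs}P_{\varphi_s}\,ds
\]
satisfies $\langle b,Rb\rangle=1$. Moreover, $S_tR=e^{-zt}\int_{-t}^\infty e^{-zs}P_{\varphi_s}\,ds$ has derivative $-zR+P_\varphi$ at $t=0$.

We now give the particle a spin that is flipped by the target. On $L^2(\mathbb R)\otimes\mathbb C^2$, replace $H_0$ by $H_0\otimes1$ and $C$ by $|\varphi\rangle\langle b|\otimes\sigma_1$, where $\sigma_1,\sigma_3$ denote the Pauli matrices. Assumption \ref{B} still holds with $c_0=c$, and $H$ becomes $H\otimes1$. Since $\sigma_1\sigma_3\sigma_1=-\sigma_3$, the nonzero operator $\rho=R\otimes\sigma_3$ satisfies
\[
-i\cL\rho=(-zR+P_\varphi)\otimes\sigma_3-\langle b,Rb\rangle\,P_\varphi\otimes\sigma_3=-z\rho .
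\]
Hence $T_t\rho=e^{-zt}\rho$ and $\Omega^-\rho=0$. The wave operators exist but are not complete. This finishes the proof of Theorem \ref{thm:sharp}. \qed

\appendix

\section{Proof of Lemma \ref{lm:basic}}\label{app}

We use the bounded perturbation theorem \cite[Section III.1]{EN}. If $A$ generates a strongly continuous group on a Banach space and $B$ is bounded, then $A+B$, with the domain of $A$, also generates such a group. For $t\ge0$ it satisfies
\begin{equation}\label{eq:pert}
e^{t(A+B)}x=e^{tA}x+\int_0^te^{(t-s)A}Be^{s(A+B)}x\,ds ,
\end{equation}
and it is the sum of the series obtained by iterating this formula. This defines the groups $e^{-itH}$ and $T_t$, and gives \eqref{eq:duhamelH}.

Take first $A=-i\cL_0$ and $B\rho=C\rho\,C^*-\frac12\{C^*C,\rho\}$. Since $\tr B\rho=0$ for all $\rho$, formula \eqref{eq:pert} shows that $T_t$ preserves the trace.

By \eqref{eq:duhamelH}, $t^{-1}(S_t-U_t)$ stays bounded as $t\downarrow0$. It converges to $-\frac12\{C^*C,\,\cdot\,\}$ on rank-one operators, and hence strongly on $\J$. So $S_t$ has generator $-i\cL_0-\frac12\{C^*C,\,\cdot\,\}$. Taking this operator as $A$, and $B\rho=C\rho\,C^*$, turns \eqref{eq:pert} into \eqref{eq:duhamel}. Every term of the iteration preserves positivity, and therefore so does $T_t$.

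It follows that $\|T_tP_u\|_1=1$ for unit vectors $u$. By \eqref{eq:spec}, $T_t$ is a contraction on $\Jsa$. Splitting $\rho$ into its real and imaginary parts gives the bound $2$ on $\J$. \qed

\end{document}
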